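\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\arccosh}{\operatorname{arccosh}}

\begin{document}

\title{Moebius rigidity and the altitudes of ideal triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complete, simply connected Riemannian manifold of dimension at least three
and curvature at most $-1$, and let $Y$ be a proper CAT(-1) space. We show that a Moebius
embedding $f:\partial X\to\partial Y$ extends to an isometric embedding $X\to Y$ if and only if
it does not increase the altitudes of ideal triangles. If altitudes increase by at most
$\epsilon$, then $f$ has an extension which changes distances by at most
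$12\arccosh(e^{\epsilon})$. No lower curvature bound or group action is assumed.
We do not decide whether the condition on altitudes holds automatically for Moebius
homeomorphisms between boundaries of manifolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An isometric embedding of CAT(-1) spaces induces a map of boundaries which is {\it Moebius},
meaning that it preserves cross-ratios. The extension problem asks which Moebius maps arise in
this way. Bourdon \cite{bourdon2} proved that all Moebius embeddings $\partial X\to\partial Y$ do,
provided $X$ is a rank one symmetric space whose largest sectional curvature is $-1$.
For other spaces $X$ some condition is needed. The exotic deformations of Monod and Py
\cite{monodpy} give Moebius embeddings with no isometric extension even when $X$ has constant
curvature less than $-1$.

The case of most interest is that of a homeomorphism between the boundaries of two manifolds.
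It contains the conjecture of Burns and Katok \cite{burnskatok} that a closed negatively curved
manifold is determined by its marked length spectrum, because equality of marked length spectra
makes the boundary map Moebius \cite{otal1}, \cite{bourdon1}. The conjecture holds for surfaces
by Otal \cite{otal2} and Croke \cite{croke}. It holds when one metric is locally symmetric by
Hamenst\"adt \cite{hamenstadt} and Besson, Courtois and Gallot \cite{bcg}, and for nearby metrics
by Guillarmou and Lefeuvre \cite{gl}.

Without a group action, Biswas \cite{biswas3} extended Moebius homeomorphisms to
$(1,\log 2)$-quasi-isometries of proper, geodesically complete CAT(-1) spaces. In \cite{biswas5}
he lowered the constant to $(1-1/b)\log 2$ for manifolds with curvature in $[-b^2,-1]$.
Compactly supported deformations are treated in \cite{biswas7}, and pinched surfaces in
\cite{biswas8}. For the parallel problem on simple manifolds with boundary, Yi \cite{yi} studies
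rigidity under a sign condition on the Hessians of distance difference functions.

In this article we characterize the Moebius embeddings which extend isometrically, when $X$ is
any manifold of dimension at least three and curvature at most $-1$. The criterion uses one
invariant of triples of boundary points. Given distinct points $\xi,\eta,\zeta$ in the boundary of
a proper CAT(-1) space $W$, there is a unique system of three mutually tangent horoballs centered
at these points. The {\it altitude} $\alt_W(\xi,\eta;\zeta)$ is the distance from the horoball at
$\zeta$ to the opposite side $(\xi,\eta)$. In terms of Gromov products,
\begin{equation}\label{altdef}
\alt_W(\xi,\eta;\zeta)=\min_{q\in(\xi,\eta)}\big((\xi|\zeta)_q+(\eta|\zeta)_q\big).
\end{equation}
Altitudes equal $0$ in a tree and $\log 2$ in real hyperbolic space.

\begin{theorem}\label{mainthm}
Let $X$ be a complete, simply connected Riemannian manifold of dimension $n\geq3$ with sectional
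curvature $K\leq-1$, and let $Y$ be a proper CAT(-1) space. A Moebius embedding
$f:\partial X\to\partial Y$ extends to an isometric embedding $F:X\to Y$ if and only if
$$
\alt_Y(f(\xi),f(\eta);f(\zeta))\leq\alt_X(\xi,\eta;\zeta)
$$
for all distinct $\xi,\eta,\zeta\in\partial X$. The extension is unique. It is onto if $f$ is onto
and $Y$ is geodesically complete.
\end{theorem}

The criterion is stable, with a constant independent of the spaces and of the dimension.

\begin{theorem}\label{stable}
Let $X,Y$ be as above, let $f:\partial X\to\partial Y$ be a Moebius embedding, and let
$\epsilon\geq0$. Suppose that
\begin{equation}\label{hyp}
\alt_Y(f(\xi),f(\eta);f(\zeta))\leq\alt_X(\xi,\eta;\zeta)+\epsilon
\end{equation}
for all distinct $\xi,\eta,\zeta\in\partial X$. Then $f$ is the boundary map of a map $F:X\to Y$
satisfying
$$
\big|d(F(x),F(x'))-d(x,x')\big|\leq12\arccosh(e^{\epsilon}),\qquad x,x'\in X.
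$$
If a group acts isometrically on $X$ and $Y$ and $f$ is equivariant, then $F$ can be taken
equivariant.
\end{theorem}

Comparison geometry supplies a value of $\epsilon$ when $X$ is pinched. This gives a quantitative
form of the real hyperbolic case of Bourdon's theorem, which for $n\geq3$ is the case $b=1$ below.

\begin{cor}\label{pinched}
If moreover $-b^2\leq K\leq-1$ on $X$, then every Moebius embedding $\partial X\to\partial Y$
extends to a map which changes distances by at most $12\arccosh(2^{1-1/b})$.
\end{cor}

For closed manifolds the criterion can be expressed through long common perpendiculars from a
closed geodesic to itself. We write $A_X(a)$ for the axis of a hyperbolic isometry $a$ of $X$.

\begin{cor}\label{closed}
Let $M=X/\Gamma$ and $N=Y/\Gamma$ be closed negatively curved manifolds of dimension at least three
with the same marked length spectrum. For noncommuting $a,g\in\Gamma$ the limit
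$$
\Delta(a,g)=\lim_{k\to+\infty}
\Big(d\big(A_Y(a),g^kA_Y(a)\big)-d\big(A_X(a),g^kA_X(a)\big)\Big)
$$
exists. If $\Delta(a,g)\leq0$ for all such pairs, then the marking is induced by an isometry
$M\to N$.
\end{cor}

These results fall short of Moebius rigidity for manifolds and of the Burns--Katok conjecture:
we have not been able to deduce the inequality between altitudes from equality of cross-ratios.
They show that in dimension at least three a counterexample must strictly increase some altitudes
and strictly decrease others.

As in the arguments of Otal and Bourdon, the aim of the proof is to show that the geodesics
through a point $x\in X$ correspond to geodesics through a single point of $Y$. The difficulty is
that an altitude records only the minimum of a Busemann function along a geodesic, and not where
the minimum occurs. We show that this suffices for two geodesics which are perpendicular in $Y$,
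in a sense that does not require them to meet. The Borsuk--Ulam theorem then gives, for any two
geodesics of the family, a third one perpendicular to both. No result on the circumcenter
extension of \cite{biswas5}, \cite{biswas7} is used.

Section 2 collects facts about Busemann functions and altitudes. Section 3 studies the geodesics of
$Y$ attached to a point of $X$. The theorems are proved in section 4, and the corollaries in
section 5.

\section{Preliminaries}

Let $W$ be a proper CAT(-1) space. We write $[p,\xi)$ for the ray from $p\in W$ to
$\xi\in\partial W$, and $(\xi,\eta)$ for the line joining distinct points $\xi,\eta\in\partial W$.
The Busemann function and the Gromov product are
$$
B(p,q,\xi)=\lim_{z\to\xi}\big(d(p,z)-d(q,z)\big),\qquad
(\xi|\eta)_p=\lim_{z\to\xi,\,z'\to\eta}\tfrac12\big(d(p,z)+d(p,z')-d(z,z')\big).
$$
The visual metric at $p$ is $\rho_p(\xi,\eta)=e^{-(\xi|\eta)_p}$. The cross-ratio
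$$
[\xi,\xi',\eta,\eta']=\frac{\rho_p(\xi,\eta)\rho_p(\xi',\eta')}{\rho_p(\xi,\eta')\rho_p(\xi',\eta)}
$$
of four distinct points does not depend on $p$. A {\it Moebius embedding} is a topological
embedding of boundaries which preserves cross-ratios.

We use the following standard facts, for which see \cite{bourdon1} and
\cite[Chapters II.1, II.2, II.8]{bh}. Angles are Alexandrov angles.

\begin{enumerate}
\item[(B1)] $B$ is continuous and $B(p,q,\xi)+B(q,r,\xi)=B(p,r,\xi)$. The function
$B(\cdot,q,\xi)$ is convex and $1$-Lipschitz, and decreases at unit speed along rays to $\xi$.

\item[(B2)] $(\xi|\eta)_p$ is continuous for $\xi\neq\eta$, is nonnegative, and vanishes exactly
when $p\in(\xi,\eta)$. Moreover
$$
(\xi|\eta)_q=(\xi|\eta)_p+\tfrac12\big(B(q,p,\xi)+B(q,p,\eta)\big).
$$

\item[(B3)] If $z$ is not on a line $\gamma$ and $p$ is its nearest point on $\gamma$, then $[p,z]$
makes an angle at least $\pi/2$ with both halves of $\gamma$.

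\item[(B4)] If $[p,q]$ makes an angle at least $\pi/2$ with $[p,\xi)$, then
$B(q,p,\xi)\geq\log\cosh d(p,q)$.

\item[(B5)] If $\sigma,\sigma'$ are unit speed rays with the same endpoint at infinity, then
$d(\sigma(s),\sigma'(s))\leq d(\sigma(0),\sigma'(0))$ for all $s\geq0$.
\end{enumerate}

Fact (B4) is the limit, as $z\to\xi$ along $[p,\xi)$, of the comparison inequality
$\cosh d(q,z)\geq\cosh d(p,q)\cosh d(p,z)$. We also need an elementary property of convex
functions.

\begin{enumerate}
\item[(C)] Suppose convex functions on $\R^k$ converge pointwise to a finite function which tends to
$+\infty$ at infinity and has a unique minimum point. Then their minimum values and minimum points
converge to those of the limit.
\end{enumerate}

Indeed the convergence is locally uniform, so convexity eventually confines the minimum points to
any given ball about the minimum point of the limit.

\begin{lemma}\label{foot}
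Let $\xi,\eta,\zeta\in\partial W$ be distinct and let $o\in W$. On the line $(\xi,\eta)$ the function
$B(\cdot,o,\zeta)$ tends to $+\infty$ at both ends and has a unique minimum point $p$. The ray
$[p,\zeta)$ makes an angle at least $\pi/2$ with both $[p,\xi)$ and $[p,\eta)$, and
\begin{equation}\label{altB}
\alt_W(\xi,\eta;\zeta)=B(p,o,\zeta)+(\xi|\zeta)_o+(\eta|\zeta)_o-(\xi|\eta)_o.
\end{equation}
\end{lemma}

\begin{proof}
For $q\in(\xi,\eta)$ we have $(\xi|\eta)_q=0$, so (B2) gives
$$
(\xi|\zeta)_q+(\eta|\zeta)_q=B(q,o,\zeta)+(\xi|\zeta)_o+(\eta|\zeta)_o-(\xi|\eta)_o.
$$
The two terms on the left are nonnegative. By (B1) and (B2) their difference is an arclength
parameter on the line, so their sum tends to $+\infty$ at both ends. Hence a minimum point $p$
exists, and \eqref{altB} holds.

Let $z\neq p$ lie on $[p,\zeta)$. For $q\in(\xi,\eta)$,
$$
d(q,z)\geq B(q,z,\zeta)=B(q,p,\zeta)+d(p,z)\geq d(p,z).
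$$
Thus $p$ is the nearest point of the line to $z$, and (B3) gives the assertion about angles.
By (B4), $B(q,p,\zeta)>0$ for every other point $q$ of the line, so $p$ is unique.
\end{proof}

We call $p$ the {\it foot} of $\zeta$ on $(\xi,\eta)$. It does not depend on $o$. Lines depend
continuously on their endpoints, so \eqref{altB} and (C) show that $\alt_W$ is continuous on
triples of distinct points.

We take \eqref{altdef} as the definition of the altitude. To recover the description by horoballs,
put $b_\zeta(q)=(\xi|\zeta)_q+(\eta|\zeta)_q-(\xi|\eta)_q$, and define $b_\xi,b_\eta$ by permuting the
three points. By (B2) these are Busemann functions, and the sum of any two has minimum zero.
Their zero sublevel sets are the three tangent horoballs, and \eqref{altdef} is the minimum of
$b_\zeta$ on $(\xi,\eta)$.

\begin{lemma}\label{bounds}
We have $\alt_W\leq\log2$. If $W$ is a complete, simply connected manifold with
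$-b^2\leq K\leq-1$, then $\alt_W\geq(\log2)/b$.
\end{lemma}

\begin{proof}
Let $\theta$ be the angle between $[q,\xi)$ and $[q,\zeta)$. Angle comparison gives
$\rho_q(\xi,\zeta)\geq\sin(\theta/2)$ in any CAT(-1) space, and
$\rho_q(\xi,\zeta)^b\leq\sin(\theta/2)$ in the pinched case (see \cite{bourdon1} and
\cite[Lemma 6.6]{biswas5}).

At the foot $p$ both angles are at least $\pi/2$, so $\rho_p(\xi,\zeta)\rho_p(\eta,\zeta)\geq1/2$.
This is the upper bound. In a manifold the two angles at any $q\in(\xi,\eta)$ add up to $\pi$, so
$$
\big(\rho_q(\xi,\zeta)\rho_q(\eta,\zeta)\big)^b\leq\sin(\theta/2)\cos(\theta/2)\leq1/2.
$$
This is the lower bound.
\end{proof}

\section{Some properties of the geodesic conjugacy}

In this section $X,Y$ are as in Theorem \ref{mainthm}, and $f:\partial X\to\partial Y$ is a Moebius
embedding satisfying \eqref{hyp}. We put
$$
\delta=\arccosh(e^{\epsilon}),
$$
so that $\epsilon=\log\cosh\delta\leq\delta$.

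The first lemma is the usual construction of the derivative of a Moebius map, as in
\cite{biswas3}, written additively.

\begin{lemma}\label{deriv}
There is a unique function $u:X\times Y\times\partial X\to\R$ such that
\begin{equation}\label{mvt}
(f(\xi)|f(\eta))_y=(\xi|\eta)_x+\tfrac12\big(u(x,y,\xi)+u(x,y,\eta)\big)
\end{equation}
whenever $\xi\neq\eta$. It is continuous and satisfies
\begin{equation}\label{change}
u(x',y',\xi)=u(x,y,\xi)+B(y',y,f(\xi))-B(x',x,\xi).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x,y$ and set $\psi(\xi,\eta)=(f(\xi)|f(\eta))_y-(\xi|\eta)_x$. Equation \eqref{mvt} forces
\begin{equation}\label{udef}
u(x,y,\xi)=\psi(\xi,\eta)+\psi(\xi,\eta')-\psi(\eta,\eta')
\end{equation}
for distinct $\xi,\eta,\eta'$. Since $f$ is Moebius, for a fourth point $\eta''$ we have
$$
\psi(\xi,\eta')-\psi(\eta,\eta')=\psi(\xi,\eta'')-\psi(\eta,\eta'').
$$
So the right side of \eqref{udef} does not depend on $\eta'$, nor by symmetry on $\eta$, and it
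defines a continuous function $u$. Adding \eqref{udef} to the same formula with $\xi,\eta$ exchanged
gives \eqref{mvt}. Substituting (B2) into \eqref{udef} gives \eqref{change}.
\end{proof}

For $v\in T^1_xX$, let $c_v$ be the geodesic with initial velocity $v$, and write
$v^{\pm}=c_v(\pm\infty)$. Define
$$
\beta_v(y)=u(x,y,v^+),\qquad y\in Y.
$$
By \eqref{change}, $\beta_v$ is a Busemann function of $Y$ centered at $f(v^+)$. Since
$(v^+|v^-)_x=0$, equation \eqref{mvt} shows that $\beta_v+\beta_{-v}$ vanishes on the line
$(f(v^-),f(v^+))$. This line therefore has a unique unit speed parametrization $\gamma_v$ with
\begin{equation}\label{param}
\beta_v(\gamma_v(t))=-t,\qquad\beta_{-v}(\gamma_v(t))=t.
\end{equation}
The correspondence $c_v\mapsto\gamma_v$ is the geodesic conjugacy induced by $f$. We write
$$
P(v)=\gamma_v(0)\in Y.
$$
Equation \eqref{change} gives $\beta_{c_v'(t)}=\beta_v+t$, and hence
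\begin{equation}\label{flow}
P(c_v'(t))=\gamma_v(t),\qquad t\in\R.
\end{equation}

Now fix $x\in X$, and let $S=T^1_xX$, a sphere of dimension $n-1$. The next lemma is the only
place where the hypothesis on altitudes enters.

\begin{lemma}\label{minbound}
If $v,e\in S$ and $e\neq\pm v$, then $\min_{t\in\R}\beta_e(\gamma_v(t))\leq\epsilon$.
\end{lemma}

\begin{proof}
Let $q$ lie on $\gamma_v$. Apply \eqref{mvt} to the pairs $(v^+,e^+)$ and $(v^-,e^+)$ and add.
Since $\beta_v(q)+\beta_{-v}(q)=0$, we obtain
$$
(f(v^+)|f(e^+))_q+(f(v^-)|f(e^+))_q=(v^+|e^+)_x+(v^-|e^+)_x+\beta_e(q).
$$
The point $x$ lies on $(v^-,v^+)$, so the first two terms on the right add up to at least
$\alt_X(v^+,v^-;e^+)$. Minimizing over $q$ gives
$$
\min_t\beta_e(\gamma_v(t))\leq\alt_Y(f(v^+),f(v^-);f(e^+))-\alt_X(v^+,v^-;e^+)\leq\epsilon.
\qedhere
$$
\end{proof}

For $e\neq\pm v$, define $t(v,e)\in\R$ by requiring $\gamma_v(t(v,e))$ to be the foot of $f(e^+)$ on
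$\gamma_v$. Thus $t(v,e)$ is the minimum point of $\beta_e\circ\gamma_v$. We say that $e$ is
{\it $f$-perpendicular} to $v$ if
$$
e\neq\pm v\qquad\text{and}\qquad t(v,e)=t(v,-e),
$$
that is, if the two ends of $\gamma_e$ have the same foot on $\gamma_v$. The definition does not
require $\gamma_e$ to meet $\gamma_v$, and we do not assume that the relation is symmetric.

\begin{prop}\label{perp}
If $e$ is $f$-perpendicular to $v$, then $d(P(v),P(e))\leq3\delta$.
\end{prop}

\begin{proof}
Let $p=\gamma_v(t_0)$ be the common foot of $f(e^+)$ and $f(e^-)$. We show that $p$ is close to
$P(e)$, and then that it is close to $P(v)$.

Both $\beta_e$ and $\beta_{-e}$ attain their minimum on $\gamma_v$ at $p$. By Lemma \ref{minbound},
\begin{equation}\label{both}
\beta_e(p)\leq\epsilon,\qquad\beta_{-e}(p)\leq\epsilon.
\end{equation}
Let $\gamma_e(s_0)$ be the nearest point of $\gamma_e$ to $p$, and let $r=d(p,\gamma_e(s_0))$.
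By (B3), (B4) and \eqref{param},
$$
\beta_e(p)\geq-s_0+\log\cosh r,\qquad\beta_{-e}(p)\geq s_0+\log\cosh r.
$$
These inequalities also hold when $r=0$. Together with \eqref{both} they give
$$
\cosh(r+|s_0|)\leq e^{|s_0|}\cosh r\leq e^{\epsilon}=\cosh\delta,
$$
so
\begin{equation}\label{first}
d(p,P(e))\leq r+|s_0|\leq\delta.
\end{equation}

Next let $\Sigma$ be the union of the rays $[p,f(e^+))$ and $[p,f(e^-))$. By Lemma \ref{foot}, each
of these rays makes an angle at least $\pi/2$ with each of $[p,f(v^+))$ and $[p,f(v^-))$.
Applying (B4) to the points $f(v^{\pm})$, we find that for all $z\in\Sigma$,
$$
\beta_v(z)\geq\beta_v(p)=-t_0,\qquad\beta_{-v}(z)\geq\beta_{-v}(p)=t_0.
$$
The line $\gamma_e$ is the union of the rays from $P(e)$ to $f(e^+)$ and to $f(e^-)$. By
\eqref{first} and (B5), each of its points is within distance $\delta$ of $\Sigma$. Busemann
functions are $1$-Lipschitz, so
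$$
\min_s\beta_v(\gamma_e(s))\geq-t_0-\delta,\qquad
\min_s\beta_{-v}(\gamma_e(s))\geq t_0-\delta.
$$
By Lemma \ref{minbound}, applied this time to the line $\gamma_e$, both minima are at most
$\epsilon$. Hence
$$
d(p,P(v))=|t_0|\leq\epsilon+\delta\leq2\delta.
$$
Adding \eqref{first} completes the proof.
\end{proof}

The assumption $n\geq3$ is used only in the following proposition.

\begin{prop}\label{borsuk}
For any $v,v'\in S$ there exists $e\in S$ which is $f$-perpendicular to both $v$ and $v'$.
\end{prop}

\begin{proof}
Define $h_v:S\to[-1,1]$ by $h_v(v)=1$, $h_v(-v)=-1$, and
$$
h_v(e)=\tanh\big(t(v,e)-t(v,-e)\big),\qquad e\neq\pm v.
$$
Then $h_v(-e)=-h_v(e)$, and $h_v(e)=0$ exactly when $e$ is $f$-perpendicular to $v$.

We check that $h_v$ is continuous. If $e_k\to e$ in $S$, then by Lemma \ref{deriv} the convex
functions $\beta_{e_k}\circ\gamma_v$ converge pointwise to $\beta_e\circ\gamma_v$. When $e\neq\pm v$,
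Lemma \ref{foot} and (C) give $t(v,e_k)\to t(v,e)$. So $h_v$ is continuous away from $\pm v$.

Suppose now that $e_k\to v$ with $e_k\neq\pm v$, and fix $T\in\R$. By \eqref{param},
$$
\beta_{e_k}(\gamma_v(T+1))-\beta_{e_k}(\gamma_v(T))\longrightarrow-1.
$$
Convexity then forces $t(v,e_k)>T$ for large $k$. Thus $t(v,e_k)\to+\infty$. Likewise
$\beta_{-e_k}\circ\gamma_v$ converges to the increasing function $t\mapsto t$, so
$t(v,-e_k)\to-\infty$. It follows that $h_v(e_k)\to1$. Continuity at $-v$ follows because $h_v$ is odd.

The map $(h_v,h_{v'}):S\to\R^2$ is therefore continuous and odd. Since $S$ is a sphere of dimension
at least two, this map has a zero by the Borsuk--Ulam theorem.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $x\in X$ and $v,v'\in T^1_xX$. Choose $e$ as in Proposition \ref{borsuk}. By Proposition
\ref{perp},
$$
d(P(v),P(v'))\leq d(P(v),P(e))+d(P(e),P(v'))\leq6\delta.
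$$
So $P(T^1_xX)$ has diameter at most $6\delta$. Let $F(x)$ be the center of the smallest closed ball
containing this set, which exists and is unique by \cite[II.2.7]{bh}. Then
\begin{equation}\label{near}
d(F(x),P(v))\leq6\delta\qquad\text{for all }v\in T^1_xX.
\end{equation}
By \eqref{flow} and \eqref{near}, every $v\in T^1X$ satisfies
\begin{equation}\label{track}
d\big(F(c_v(t)),\gamma_v(t)\big)\leq6\delta,\qquad t\in\R.
\end{equation}

Any two points of $X$ lie on some $c_v$, and both $c_v$ and $\gamma_v$ are unit speed geodesics.
Hence \eqref{track} shows that $F$ changes distances by at most $12\delta$. It also shows that the
boundary map of the quasi-isometric embedding $F$ sends $v^+$ to $f(v^+)$, so this boundary map is $f$.

Finally, suppose $f$ is equivariant for isometric actions of a group. By its uniqueness, $u$ is
invariant. Hence $P$ is equivariant, and so is $F$.
\end{proof}

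\begin{proof}[Proof of Theorem \ref{mainthm}]
If $f$ does not increase altitudes, then Theorem \ref{stable} with $\epsilon=0$ gives an isometric
embedding $F$ extending $f$, and $F(c_v(t))=\gamma_v(t)$ by \eqref{track}.

Conversely, let $G$ be any isometric embedding extending $f$. It maps $(\xi,\eta)$ onto
$(f(\xi),f(\eta))$ and preserves Gromov products, so $f$ preserves altitudes. Moreover
$u(x,G(x),\cdot)=0$ by \eqref{udef}. For $v\in T^1_xX$, the point $G(x)$ thus lies on $\gamma_v$ and
satisfies $\beta_v(G(x))=0$. Hence $G(x)=P(v)=F(x)$, which proves uniqueness.

If $f$ is onto, then every line in $Y$ is the image of some $\gamma_v$, and so lies in $F(X)$.
When $Y$ is geodesically complete these lines cover $Y$.
\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{pinched}]
By Lemma \ref{bounds}, $\alt_Y\leq\log2$ and $\alt_X\geq(\log2)/b$. So \eqref{hyp} holds with
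$\epsilon=(1-1/b)\log2$, and Theorem \ref{stable} applies.
\end{proof}

For Corollary \ref{closed} we express long common perpendiculars in terms of altitudes.

\begin{lemma}\label{ortho}
Let $g$ be a hyperbolic isometry of a proper CAT(-1) space $W$, with translation length $\ell$,
attracting point $g^+$ and repelling point $g^-$. Let $A=(\xi,\eta)$, where $\xi,\eta,g^+,g^-$ are
distinct. Then
\begin{align*}
\lim_{k\to+\infty}\big(d(A,g^kA)-k\ell\big)
={}&\alt_W(\xi,\eta;g^+)+\alt_W(\xi,\eta;g^-)\\
&+\log[\xi,g^-,g^+,\eta]+\log[\xi,g^+,g^-,\eta].
\end{align*}
\end{lemma}

\begin{proof}
Choose $o$ on the axis of $g$. For $p,q\in A$ we have
$$
d(p,g^kq)-k\ell=\big(d(p,g^kq)-d(o,g^kq)\big)+\big(d(q,g^{-k}o)-d(o,g^{-k}o)\big).
$$
Since $g^kq\to g^+$ and $g^{-k}o\to g^-$, the right side tends to $B(p,o,g^+)+B(q,o,g^-)$.
The left side is a convex function on $A\times A\cong\R^2$. By Lemma \ref{foot} and (C),
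$$
d(A,g^kA)-k\ell\longrightarrow\min_{p\in A}B(p,o,g^+)+\min_{q\in A}B(q,o,g^-).
$$
By \eqref{altB}, this limit equals
$$
\alt_W(\xi,\eta;g^+)+\alt_W(\xi,\eta;g^-)
+\log\frac{\rho_o(\xi,g^+)\rho_o(\eta,g^+)\rho_o(\xi,g^-)\rho_o(\eta,g^-)}{\rho_o(\xi,\eta)^2}.
$$
As $\rho_o(g^+,g^-)=1$, the fraction is the product of the two cross-ratios in the statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
Rescale both metrics by the same constant so that both curvatures are at most $-1$. Since the marked
length spectra agree, the $\Gamma$-equivariant homeomorphism $f:\partial X\to\partial Y$ is Moebius
(\cite{otal1}, \cite{bourdon1}; see also \cite[Section 5]{biswas3}). It carries the attracting and
repelling points of each nontrivial element in $\partial X$ to those in $\partial Y$. Put
$$
E(\xi,\eta;\zeta)=\alt_Y(f(\xi),f(\eta);f(\zeta))-\alt_X(\xi,\eta;\zeta),
$$
which is a continuous function on triples of distinct points.

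If $a,g$ do not commute, then $a^+,a^-,g^+,g^-$ are distinct. Apply Lemma \ref{ortho} in $Y$ and in
$X$, and subtract. The translation lengths and the cross-ratios cancel, so the limit $\Delta(a,g)$
exists and
$$
\Delta(a,g)=E(a^+,a^-;g^+)+E(a^+,a^-;g^-).
$$

The pairs $(g^+,g^-)$, for nontrivial $g\in\Gamma$, are dense in $\partial X\times\partial X$.
Given distinct $\xi,\eta,\zeta$, choose $a_j,g_j\in\Gamma$ with $(a_j^+,a_j^-)\to(\xi,\eta)$ and
$(g_j^+,g_j^-)\to(\zeta,\zeta)$. For large $j$ these two elements have different axes, so they do
not commute. Therefore
$$
2E(\xi,\eta;\zeta)=\lim_{j\to\infty}\Delta(a_j,g_j)\leq0.
$$
By Theorem \ref{mainthm}, $f$ extends to an isometry $X\to Y$. By uniqueness this isometry is
$\Gamma$-equivariant, so it descends to an isometry $M\to N$ inducing the marking.
\end{proof}

\end{document}
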